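\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{pavlov}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof that ZTCPE does not imply TCPE]{Carrying digits: a short proof that ZTCPE does not imply TCPE for shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov proved that some $\Z^2$-shift of finite type has a nontrivial zero-entropy factor, but no nontrivial zero-dimensional one. We give a new example, with a self-contained proof about a page long. Its rows are base-$2$ expansions with digits $0,1,2$, and consecutive rows differ by carries. We also give a short proof of Pavlov's companion theorem for $\Z$-subshifts.
\end{abstract}

\maketitle

\section{Introduction}

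A $\Z^d$-action by homeomorphisms of a compact metric space has \emph{topologically completely positive entropy} (TCPE) if every factor with more than one point has positive topological entropy \cite{Bl}. It has \emph{zero-dimensional TCPE} (ZTCPE) if this holds for every zero-dimensional factor with more than one point. The main theorem of \cite{P18} separates these notions for shifts of finite type (SFTs).

\begin{pavlov}[Pavlov {\cite[Theorem 1.5]{P18}}]
There is a $\Z^2$-SFT which has ZTCPE but not TCPE.
\end{pavlov}

\subsection*{Known proofs}
Pavlov starts from an SFT that encodes pairs of jointly balanced sequences, whose common slope gives a zero-entropy factor. He draws this SFT on two families of meandering ribbons, to remove the unwanted zero-entropy factors. The proof needs a general theorem about the ribbon construction \cite[Theorem 3.5]{P18}, the theory of Sturmian words, a classification of jointly balanced pairs, and separate arguments for several kinds of points with rational slope.

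The theorem also follows from Westrick's result that TCPE is $\Pi^1_1$-complete among $\Z^2$-SFTs, whereas ZTCPE is arithmetic \cite{W}. That proof combines Pavlov's ribbons with self-simulating tilings. We know of no other proof. For related work on the hierarchy of systems with TCPE, see \cite{BGR,S}.

\subsection*{What is new}
We prove Pavlov's theorem with a different example. A \emph{carry} is one of the replacements
\[
02\longleftrightarrow 10,\qquad 12\longleftrightarrow 20,
\]
made in either direction at two adjacent positions. Let $r$ and $s$ be finite or bi-infinite words over $\{0,1,2\}$, indexed by the same interval. Write $r\sim s$ if $s$ is obtained from $r$ by a set of simultaneous carries, any two of which are separated by at least one untouched position. The set of carries may be empty or infinite. The relation $\sim$ is reflexive and symmetric. For a configuration $x$ on $\Z^2$, write $x_j=x(\cdot,j)$ for its $j$th row.

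\begin{theorem}\label{main}
The set
\[
X=\bigl\{x\in\{0,1,2\}^{\Z^2} : x_j\sim x_{j+1}\text{ for all }j\in\Z\bigr\}
\]
is an SFT which has ZTCPE but not TCPE.
\end{theorem}

The idea is that carries preserve the value modulo $1$ of an expansion, but preserve no nonconstant function of finitely many digits. The same rule thus creates the connected factor and destroys the zero-dimensional ones, so no ribbons are needed. The proof uses no balanced words, no invariant measures, no division into cases, and no result from \cite{P14,P18}.

Section~\ref{sec:main} proves Theorem~\ref{main}, and does not depend on the later sections. Section~\ref{sec:one} gives a short proof of Pavlov's other separation theorem, for $\Z$-subshifts. Section~\ref{sec:more} shows that $X$ is topologically transitive, unlike Pavlov's example, and that two symbols suffice.

\subsection*{Sources of ideas}
Producing entropy by exchanging blocks with the same boundary is standard, and is used in this setting in \cite{BPS,P14,P18}. Tilings whose rows represent real numbers and are related by carries go back to Kari \cite{K}, who represents numbers by averages rather than by positional expansions. Exchangeable blocks in the Kari--Culik tilings were found in \cite{DGG}. The coding of the dyadic solenoid by binary expansions is classical; see \cite{KS} for its description by a finite-type relation.

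\section{Conventions}

Intervals $[a,b]$ are intervals of integers, and $(\sigma_vx)(w)=x(v+w)$. In one dimension we write $\sigma^k$ for $\sigma_k$. The entropy of a $\Z^d$-action $T$ is
\[
h=\sup_{\mathcal U}\ \lim_{m\to\infty}\frac1{m^d}\log N\Bigl(\bigvee_{v\in[1,m]^d}T_v^{-1}\mathcal U\Bigr),
\]
where $\mathcal U$ ranges over finite open covers and $N$ is the least size of a subcover. Entropy does not increase under factor maps. For a subshift it is the exponential growth rate of the number of patterns on $[1,m]^d$.

Let $\Omega$ be a $\Z^d$-subshift and let $F\colon\Omega\to\{0,1\}$ be continuous, so that $F$ depends on finitely many coordinates. Write $\Omega_F$ for the image of $\Omega$ under $x\mapsto(F(\sigma_vx))_{v\in\Z^d}$. This subshift does not change if $F$ is composed with a shift. We use two standard observations.

\begin{itemize}
\item[(A)] \emph{If every such $F$ with $h(\Omega_F)=0$ is constant, then $\Omega$ has ZTCPE.}

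Indeed, a zero-dimensional factor $Y$ with more than one point has a proper nonempty clopen subset. Its indicator function pulls back to a nonconstant $F$, and $\Omega_F$ is a factor of $Y$. Hence $h(Y)\ge h(\Omega_F)>0$.

\item[(B)] \emph{If the values $F(\sigma_vx)$ can be prescribed arbitrarily for all $v$ in a finite-index subgroup $L\le\Z^d$, then $h(\Omega_F)>0$.}

Indeed, counting patterns gives $h(\Omega_F)\ge(\log 2)/[\Z^d:L]$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{sec:main}

A carry changes both of its digits. So $r\sim s$ if and only if each position where $r$ and $s$ differ has exactly one neighbour where they differ, and the change at these two positions is a carry. Thus $X$ is defined by a condition on $3\times2$ windows, and is an SFT. For every $r\in\{0,1,2\}^\Z$, it contains the configuration $\overline r$ all of whose rows equal $r$.

\subsection*{Step 1: $X$ does not have TCPE}
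For $r\in\{0,1,2\}^\Z$ put
\[
\theta(r)=\sum_{i\ge1}r(i)\,2^{-i}\ \bmod 1 .
\]
A carry at positions $i,i+1$ changes the sum by $\pm1$ if $i=0$, and by $0$ otherwise. The series converges absolutely, so $r\sim s$ implies $\theta(r)=\theta(s)$. Hence the continuous map
\[
\pi\colon X\to(\R/\Z)^\Z,\qquad \pi(x)=\bigl(\theta(\sigma^kx_0)\bigr)_{k\in\Z},
\]
takes the horizontal shift to the shift and the vertical shift to the identity. The factor $\pi(X)$ has more than one point, since $\theta$ is nonconstant. As the vertical generator acts trivially on it, the join of any finite open cover $\mathcal U$ over $[1,m]^2$ has a subcover of size at most $|\mathcal U|^m$. So this factor has zero entropy.

\medskip
To prove ZTCPE, fix a continuous $F\colon X\to\{0,1\}$ with $h(X_F)=0$. By (A), it suffices to show that $F$ is constant. After composing with a shift, we may assume that $F$ depends only on the coordinates in
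\[
W=[-n,n]\times[1,n]
\]
for some $n\ge1$. Put $g(r)=F(\overline r)$.

\subsection*{Step 2: $F(x)=g(x_0)$ for every $x\in X$}
Let $J=[-2n-1,2n+1]$, and let $I_j=[-2n+j,\,2n-j]$ for $0\le j\le n$. We define words $y_0\sim y_1\sim\dots\sim y_n$ on $J$ such that $y_j$ agrees with $x_j$ on $I_j$.

Start with $y_0=x_0|_J$. To obtain $y_{j+1}$, apply to $y_j$ those carries from $x_j$ to $x_{j+1}$ that lie entirely in $I_j$. This is possible because $y_j=x_j$ on $I_j$. Every carry that meets $I_{j+1}$ lies in $I_j$, so $y_{j+1}=x_{j+1}$ on $I_{j+1}$. The two endpoints of $J$ are never touched.

Consider the two blocks of shape $J\times[0,2n]$ whose rows, from bottom to top, are
\[
P=(y_0,y_1,\dots,y_{n-1},y_n,y_{n-1},\dots,y_1,y_0),\qquad Q=(y_0,y_0,\dots,y_0).
\]
Each $I_j$ contains $[-n,n]$. So on $W$ the block $P$ agrees with $x$, and $Q$ agrees with $\overline{x_0}$.

Tile $\Z^2$ by the translates of $J\times[0,2n]$ under $L=(4n+3)\Z\times(2n+1)\Z$, and fill each tile with $P$ or $Q$ at will. The resulting configuration $z$ lies in $X$. Indeed, where two layers of tiles meet, both rows are $\cdots y_0y_0y_0\cdots$. Within a layer, consecutive rows are related by $\sim$ in each tile, and the untouched endpoints separate the carries of different tiles.

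For $v\in L$, the value $F(\sigma_vz)$ is $F(x)$ or $g(x_0)$, according as we chose $P$ or $Q$ at $v$. Since $h(X_F)=0$, (B) forces $F(x)=g(x_0)$.

\subsection*{Step 3: $g$ is constant}
Suppose $r\sim s$. The configuration $x$ with $x_j=r$ for $j\le0$ and $x_j=s$ for $j\ge1$ lies in $X$ and agrees with $\overline s$ on $W$. By Step 2, $g(s)=F(x)=g(r)$. So carries do not change $g$.

Now suppose that $g$ depends only on the positions in $[-n,k]$, where $k\ge-n$. This is true for $k=n$. Let $u$ be any word on $[-n,k-1]$. Displaying only the digits in positions $-n$ to $k$ or $k+1$, we have
\[
g(u0)=g(u02)=g(u10)=g(u1)=g(u12)=g(u20)=g(u2).
\]
Each equality either makes a carry or uses that position $k+1$ is irrelevant. So $g$ depends only on the positions in $[-n,k-1]$. By downward induction, $g$ is constant. By Step 2, so is $F$. Hence $X$ has ZTCPE. \qed

\section{The one-dimensional example}\label{sec:one}

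In dimension one no SFT separates the two notions \cite[Theorem 1.2]{P18}, but a subshift does.

\begin{theorem}[Pavlov {\cite[Theorem 1.1]{P18}}]
There is a $\Z$-subshift which has ZTCPE but not TCPE.
\end{theorem}

We keep Pavlov's idea of using a slope as the zero-entropy factor, and his use of connectedness. The simplification is to let each value of a linear function be rounded either up or down. This replaces both his spacer construction and the theory of balanced words.

\begin{proof}
Let $\Pi=\{(\alpha,\beta)\in\R^2:0\le\alpha\le1\}$. Say that an integer-valued function $f$ on a subset of $\Z$ \emph{fits} $(\alpha,\beta)\in\Pi$ if
\[
|f(k)-\alpha k-\beta|<1\quad\text{for all $k$ in its domain.}
\]
Such an $f$ extends to a function on $\Z$ that fits $(\alpha,\beta)$: use $\lfloor\alpha k+\beta\rfloor$ for the missing values. Let $Z_0$ be the set of difference sequences $\Delta f=(f(k+1)-f(k))_{k\in\Z}$ of functions $f\colon\Z\to\Z$ that fit some point of $\Pi$. It is a shift-invariant subset of $\{-1,0,1,2\}^\Z$. Let $Z$ be its closure.

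\emph{$Z$ does not have TCPE.} Let $A_m(z)=\frac1m\sum_{k=0}^{m-1}z(k)$. If $f$ fits $(\alpha,\beta)$, then $|A_m(\Delta f)-\alpha|<2/m$. So the continuous functions $A_m$ are uniformly Cauchy on $Z_0$, and hence on $Z$. Their limit is continuous and shift-invariant, and takes every value between $0$ and $1$. Thus $Z$ factors onto the identity map of the unit interval, which has zero entropy.

\emph{$Z$ has ZTCPE.} Let $F\colon Z\to\{0,1\}$ be continuous with $h(Z_F)=0$. We may assume that $F$ depends only on the positions in $[0,n-1]$. Then $F(\Delta f)$ depends only on $u=f|_{[0,n]}$; call this value $G(u)$.

Suppose that $u,u'\colon[0,n]\to\Z$ fit the same point $(\alpha,\beta)$. This amounts to finitely many strict inequalities, so we may take $\alpha$ rational. Write $\alpha=p/q$ with $q>n$, not necessarily in lowest terms. For any choices $u_m\in\{u,u'\}$, the function
\[
f(mq+k)=mp+u_m(k)\qquad(m\in\Z,\ 0\le k\le n)
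\]
fits $(\alpha,\beta)$. Extend it to $\Z$ as above. Then $F(\sigma^{mq}\Delta f)=G(u_m)$ for all $m$, so (B) gives $G(u)=G(u')$.

It follows that the two sets
\[
\Pi_c=\{(\alpha,\beta)\in\Pi:\text{some $u$ with $G(u)=c$ fits }(\alpha,\beta)\},\qquad c=0,1,
\]
are disjoint. They are open in $\Pi$ and cover it. Since $\Pi$ is connected, one of them is empty. So $F$ is constant on $Z_0$, and hence on $Z$. By (A), $Z$ has ZTCPE.
\end{proof}

\section{Two complements}\label{sec:more}

Pavlov's SFT has a nonconstant continuous invariant function, so it is not topologically transitive. Ours is transitive, and more is true.

\begin{proposition}\label{mix}
The horizontal shift on $X$ is topologically mixing, and doubly periodic points are dense in $X$.
\end{proposition}

\begin{proof}
Take two finite patterns of $X$. After a common translation, both shapes lie in $[-n,n]\times[1,n]$ for some $n$. The construction of $P$ in Step 2 does not involve $F$, and extends these patterns to blocks $P$ and $P'$ of shape $J\times[0,2n]$. Tiling the plane with $P$ gives a doubly periodic point of $X$ containing the first pattern.

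For any $k\ge4n+3$, place $P$ on $J\times[0,2n]$ and $P'$ on $(J+k)\times[0,2n]$. Fill the rest of the strip $\Z\times[0,2n]$ with zeros. Repeat its top row above the strip and its bottom row below it. The result lies in $X$, which proves mixing.
\end{proof}

\begin{proposition}
Theorem~\ref{main} and Proposition~\ref{mix} remain true over the alphabet $\{0,1\}$, if a carry is redefined to be the replacement $100\longleftrightarrow011$.
\end{proposition}

\begin{proof}
Now $r\sim s$ says that every maximal run of positions where $r$ and $s$ differ has length three and is a carry. This is again a finite-type condition.

In Step 1 we use the classical golden-ratio coding (see \cite{SV}). With $\varphi=(1+\sqrt5)/2$, put
\[
\theta(r)=\sum_{i\in\Z}\bigl(r(i)\,\varphi^{-i}\bmod1\bigr)\in\R/\Z .
\]
Since $\varphi^m+(-1/\varphi)^m$ is an integer for $m\ge0$, the $i$th term is within $\varphi^{-|i|}$ of $0$ in $\R/\Z$. So the series converges absolutely and uniformly. The function $\theta$ is nonconstant, and carries preserve it because $\varphi^{-i}=\varphi^{-i-1}+\varphi^{-i-2}$.

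In Step 2, take $I_j=[-3n+2j,\,3n-2j]$ and $J=[-3n-1,3n+1]$. There and in Proposition~\ref{mix}, replace the width $4n+3$ by $6n+3$. In Step 3, the displayed chain becomes
\[
g(u0)=g(u011)=g(u100)=g(u1).
\]
The rest is unchanged.
\end{proof}

\end{document}
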